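\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{\bf\Large The Single-Loop Diagonal Quadratic Approximation Method with Sharp Step-Lengths for Separable Convex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper analyzes the augmented Lagrangian decomposition method that makes one Jacobi pass over the blocks, damps the result by a factor $\tau$, and updates the multiplier with step-length $\delta$. It contains the truncated diagonal quadratic approximation method ($\delta=1$) and the accelerated distributed augmented Lagrangian method ($\delta=\tau$). If each constraint links at most $q$ blocks, the existing theory requires $\delta=\tau<1/q$. We prove that, for $q\ge2$ and $\delta\in(0,2]$, the method converges on all convex problems with a KKT point if and only if $q\tau(2+\delta)<4$. The corresponding criterion with a separate step-length for each block and each constraint is exact for every sparsity pattern. We also establish non-ergodic and ergodic complexity bounds. For $\delta>2$ and $q\ge16\delta/(\delta-2)^2$, we show that no $\tau>0$ guarantees convergence.
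\end{abstract}

{\small
\noindent{\bf Keywords.} Augmented Lagrangian decomposition, Diagonal quadratic approximation, Jacobi iteration, Bregman distance, Step-length, Iteration-complexity

\smallskip
\noindent{\bf AMS subject classifications.} 90C25, 90C06, 65K05}

\section{Introduction}

We study the separable convex program
\begin{equation}\label{P}
\min_{x=(x_1,\dots,x_N)}\Big\{p(x):=\sum_{i=1}^Np_i(x_i)\ \Big|\ Ax:=\sum_{i=1}^NA_ix_i=b\Big\},
\end{equation}
where each $p_i:\R^{n_i}\to(-\infty,+\infty]$ is closed, proper and convex, $A_i\in\R^{m\times n_i}$ and $b\in\R^m$. Let $\N_j$ be the set of those $i$ for which row $j$ of $A_i$ is nonzero. We call $(\N_1,\dots,\N_m)$ the \emph{pattern} of \eqref{P} and $q:=\max_j|\N_j|$ its \emph{degree}.

For $\sigma>0$, the augmented Lagrangian of \eqref{P} is
\[
\mathcal L_\sigma(x;z):=p(x)+\ip{z}{Ax-b}+\frac\sigma2\|Ax-b\|^2 .
\]
Its last term couples the blocks, and attempts to remove this coupling go back at least to Stephanopoulos and Westerberg \cite{SW}. The diagonal quadratic approximation (DQA) method of Mulvey and Ruszczy\'nski \cite{MR92,MR95} minimizes $\mathcal L_\sigma(\cdot\,;z)$ by an inner loop of damped Jacobi passes and then updates $z$. Ruszczy\'nski \cite{Rus} proved that the inner loop converges for damping factors below $1/(q-1)$; see also \cite{TRB}. Since that loop is the expensive part, it is natural to stop it after one pass. This gives
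\begin{equation}\label{scheme}
\left\{
\begin{array}{l}
\displaystyle \hat x_i^k\in\argmin_{x_i}\ \mathcal L_\sigma(x_1^k,\dots,x_{i-1}^k,x_i,x_{i+1}^k,\dots,x_N^k;z^k),\qquad i=1,\dots,N,\\[8pt]
x^{k+1}:=x^k+\tau(\hat x^k-x^k),\\[4pt]
z^{k+1}:=z^k+\delta\sigma(Ax^{k+1}-b).
\end{array}\right.
\end{equation}

Two cases of \eqref{scheme} are established algorithms. The case $\delta=1$ is the truncated DQA method of Li, Lu and Michalek \cite{LLM}, with the penalty parameter held fixed. We know of no convergence proof for it on general convex problems. The case $\delta=\tau$ is the accelerated distributed augmented Lagrangian (ADAL) method of Chatzipanagiotis, Dentcheva and Zavlanos \cite{CDZ}, who proved convergence for $\tau<1/q$ when the blocks have bounded domains. An $O(1/k)$ ergodic bound in the same range was given in \cite{LCZ}, and a nonconvex version with decentralized step-lengths in \cite{CZ}. These results leave two questions. How large can $\tau$ be? Does the multiplier step have to shrink like $1/q$?

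Other single-loop Jacobi methods modify \eqref{scheme}. He, Hou and Yuan \cite{HHY} showed that the undamped iteration can diverge, and restored convergence by relaxing the primal and dual variables with a common factor of order $1/N$. Deng et al.\ \cite{DLPY} and Lam, Sun and Toh \cite{LamST} use positive semidefinite proximal terms in place of damping. The recent method of \cite{MMS} combines damping with proximal terms and adaptive parameters. Indefinite proximal terms were brought into the alternating direction method of multipliers by Li, Sun and Toh \cite{LST}, and He, Ma and Yuan \cite{HMY} found the optimal constant $(2+\delta)/4$ for the proximal augmented Lagrangian method. The results of \cite{LST,HMY} do not cover \eqref{scheme}, because for $\tau\ne1$ the subproblem supplies a subgradient at $\hat x^k$ and not at the next iterate $x^{k+1}$.

We answer both questions. For $q\ge2$ and $\delta\in(0,2]$, the scheme \eqref{scheme} converges on every problem of degree $q$ that has a KKT point and solvable subproblems if and only if
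\begin{equation}\label{main}
q\,\tau\,(2+\delta)<4 .
\end{equation}
Thus the exact range is $\tau<4/(3q)$ for the truncated DQA method. For ADAL it is $\tau<\sqrt{1+4/q}-1$, which is asymptotically twice the known range. The multiplier step can be kept independent of $q$, and no smoothness, strong convexity or boundedness is needed. The bound $\delta\le2$ cannot be improved uniformly in $q$: for $\delta>2$ and $q\ge16\delta/(\delta-2)^2$, every $\tau>0$ fails on some problem. We do not determine the admissible values of $\tau$ when $\delta>2$ and $q$ is below this threshold.

The proof rests on a change of variables. After extrapolating \emph{both} $x^k$ and $z^k$, the scheme becomes an undamped augmented Lagrangian method with two proximal terms. One is quadratic and may be indefinite, and it is handled by the technique of \cite{LST,HMY}. The other is a Bregman distance generated by the objective itself, of the kind used in \cite{Osher}, and it telescopes by the three-point identity \cite{CT}. In the language of control theory, this step amounts to using a noncausal multiplier of Zames--Falb type \cite{ZF}. It needs more than the monotonicity of $\partial p$: for general monotone operators the scheme can fail as soon as $\delta>2\tau/(2-\tau)$.

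Section \ref{sec:pre} collects the assumptions and two facts on sequences. Section \ref{sec:alg} states the algorithm with local step-lengths and derives its basic inequality. Global convergence and the exact step-length condition are proved in Section \ref{sec:conv}, and the complexity bounds in Section \ref{sec:rate}. Section \ref{sec:ex} contains the examples for $\delta>2$ and for monotone operators.

\medskip
\noindent{\bf Notation.} For a symmetric matrix $W$ we write $\|x\|_W^2:=\ip{x}{Wx}$, whether or not $W$ is positive semidefinite. The range of $W$ is $\ran W$, and the Fenchel conjugate of $p$ is $p^*$. The standard facts on conjugates and subdifferentials used below can be found in \cite{Roc}.

\section{Preliminaries}\label{sec:pre}

\begin{assumption}\label{A1}
Problem \eqref{P} has a KKT point, that is, a pair $(\bar x,\bar z)$ with $-A^T\bar z\in\partial p(\bar x)$ and $A\bar x=b$.
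\end{assumption}

For such a pair, $\bar x$ solves \eqref{P} and $\bar z$ solves the dual problem
\begin{equation}\label{D}
\max_z\ \{-p^*(-A^Tz)-\ip bz\}.
\end{equation}
We write $\bar p:=p(\bar x)$ and define the nonnegative convex functions
\begin{equation}\label{F}
F_i(x_i):=p_i(x_i)-p_i(\bar x_i)+\ip{A_i^T\bar z}{x_i-\bar x_i},\qquad
F(x):=\sum_iF_i(x_i)=p(x)-\bar p+\ip{\bar z}{Ax-b}.
\end{equation}

Part (b) of the next lemma is used for the same purpose in \cite{LST}.

\begin{lemma}\label{seq}
Let $\{a_k\}$ and $\{c_k\}$ be nonnegative sequences.
\begin{itemize}
\item[$(a)$] Suppose that $a_{k+1}\le\theta a_k+(1-\theta)c_k$ for some $\theta\in[0,1)$ and all $k$. If $\{c_k\}$ is bounded, tends to zero, or is summable, then $\{a_k\}$ has the same property.
\item[$(b)$] If $\{a_k\}$ is summable, then $\min_{1\le k\le K}a_k=o(1/K)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from $a_k\le\theta^ka_0+(1-\theta)\sum_{l<k}\theta^{k-1-l}c_l$. For Part (b), note that $\frac K2\min_{1\le k\le K}a_k\le\sum_{k>K/2}a_k\to0$.
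\end{proof}

\section{A single-loop DQA method with local step-lengths}\label{sec:alg}

We allow each block its own damping factor and each constraint its own multiplier step. Optional proximal terms are included, since they need no extra work.

\bigskip
\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Algorithm SL-DQA: a single-loop DQA method for problem \eqref{P}.}

\smallskip
Choose $\sigma>0$, $\tau_1,\dots,\tau_N>0$ and $\Lambda=\Diag(\delta_1,\dots,\delta_m)\succ0$. Choose symmetric matrices $S_i$ such that $P_i:=\sigma A_i^TA_i+S_i\succeq0$. Take $x^0\in\dom p$ and $z^0\in\R^m$, and write $r^k:=Ax^k-b$. For $k=0,1,\dots$ do the following.
\begin{description}
\item[Step 1.] For $i=1,\dots,N$ in parallel, find
\[
\hat x_i^k\in\argmin_{x_i}\Big\{p_i(x_i)+\ip{z^k+\sigma r^k}{A_ix_i}+\frac12\|x_i-x_i^k\|_{P_i}^2\Big\}.
\]
\item[Step 2.] Set $x_i^{k+1}:=x_i^k+\tau_i(\hat x_i^k-x_i^k)$ for all $i$, and $z^{k+1}:=z^k+\sigma\Lambda r^{k+1}$.
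\end{description}}}
\bigskip

The scheme \eqref{scheme} is the case $S_i=0$, $\tau_i=\tau$, $\Lambda=\delta I$.

\begin{assumption}\label{A2}
Every subproblem in Step 1 has a solution.
\end{assumption}

This holds, for instance, if for each $i$ either $P_i\succ0$ or $\dom p_i$ is bounded. When there are several solutions, any of them may be taken.

Throughout this section, Assumptions \ref{A1} and \ref{A2} hold, a KKT point $(\bar x,\bar z)$ is fixed, and $\tau_i\in(0,1]$ for all $i$. In particular, $x^k\in\dom p$ for all $k$. Put
\begin{equation}\label{mat}
H:=\Diag(P_1/\tau_1,\dots,P_N/\tau_N),\quad G:=H-\frac\sigma2A^T\Lambda A,\quad M:=H-\frac\sigma4A^T(2I+\Lambda)A,
\end{equation}
and $d^k:=x^{k+1}-x^k$. The optimality conditions of Step 1 read
\begin{equation}\label{opt}
g^k:=-Hd^k-A^T(z^k+\sigma r^k)\in\partial p(\hat x^k).
\end{equation}
Let $\beta_i:=1/\tau_i-1\ge0$ and $\beta:=\max_i\beta_i$. For $k\ge0$ define the extrapolated variables
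\begin{equation}\label{ext}
u^k:=(1+\beta)x^{k+1}-\beta x^k,\qquad v^k:=(1+\beta)z^{k+1}-\beta z^k,\qquad s^k:=Au^k-b,
\end{equation}
and for $k\ge1$ let $h^k:=(1+\beta)g^k-\beta g^{k-1}+A^T\bar z$. Since $\hat x_i^k=x_i^{k+1}+\beta_id_i^k$, we have
\begin{equation}\label{uhat}
u_i^k=\hat x_i^k+(\beta-\beta_i)\,d_i^k .
\end{equation}

\begin{lemma}\label{lem:rec}
For every $k\ge1$,
\begin{equation}\label{rec}
h^k=-H(u^k-u^{k-1})-A^T(v^{k-1}-\bar z+\sigma s^{k-1}),\qquad v^k=v^{k-1}+\sigma\Lambda s^k .
\end{equation}
\end{lemma}
\begin{proof}
Take $1+\beta$ times \eqref{opt} at index $k$ and subtract $\beta$ times \eqref{opt} at index $k-1$. Since $(1+\beta)d^k-\beta d^{k-1}=u^k-u^{k-1}$ and $s^{k-1}=(1+\beta)r^k-\beta r^{k-1}$, this gives the first equation. The same combination of two consecutive multiplier updates gives the second.
\end{proof}

The next identity uses only the linear relations \eqref{rec}. It is a matrix form of the estimate behind the constant $(2+\delta)/4$ in \cite{HMY}. Define
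\[
V_k:=\|u^k-\bar x\|_G^2+\frac1\sigma\|v^k-\bar z\|^2_{\Lambda^{-1}},\qquad
T_k:=\|u^k-u^{k-1}\|_M^2+\frac\sigma4\|s^k+s^{k-1}\|^2_{2I-\Lambda}.
\]

\begin{lemma}\label{lem:quad}
For every $k\ge1$, \ $V_{k-1}-V_k=2\ip{h^k}{u^k-\bar x}+T_k$.
\end{lemma}
\begin{proof}
Note that $A(u^k-\bar x)=s^k$. Expanding squares and using the second equation of \eqref{rec}, we get
\begin{align*}
2\ip{H(u^k-u^{k-1})}{u^k-\bar x}&=\|u^k-\bar x\|_H^2-\|u^{k-1}-\bar x\|_H^2+\|u^k-u^{k-1}\|_H^2,\\
2\ip{v^{k-1}-\bar z}{s^k}&=\frac1\sigma\big(\|v^k-\bar z\|^2_{\Lambda^{-1}}-\|v^{k-1}-\bar z\|^2_{\Lambda^{-1}}\big)-\sigma\|s^k\|_\Lambda^2 .
\end{align*}
Pair the first equation of \eqref{rec} with $2(u^k-\bar x)$ and insert these two identities. Since $\|u^k-\bar x\|_G^2=\|u^k-\bar x\|_H^2-\frac\sigma2\|s^k\|_\Lambda^2$, the result is
\[
V_{k-1}-V_k=2\ip{h^k}{u^k-\bar x}+\|u^k-u^{k-1}\|_H^2+2\sigma\ip{s^k}{s^{k-1}}-\frac\sigma2\big(\|s^k\|_\Lambda^2+\|s^{k-1}\|_\Lambda^2\big).
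\]
The last two terms add up to
\[
\frac\sigma4\|s^k+s^{k-1}\|^2_{2I-\Lambda}-\frac\sigma4\|s^k-s^{k-1}\|^2_{2I+\Lambda},
\]
and $s^k-s^{k-1}=A(u^k-u^{k-1})$. This proves the identity.
\end{proof}

The term $\ip{h^k}{u^k-\bar x}$ can be negative, but it is bounded below by a telescoping expression. To see this, we introduce the Bregman distances
\begin{equation}\label{breg}
\begin{aligned}
D_i^k(x_i)&:=p_i(x_i)-p_i(\hat x_i^k)-\ip{g_i^k}{x_i-\hat x_i^k}\\
&\phantom{:}=F_i(x_i)-F_i(\hat x_i^k)-\ip{g_i^k+A_i^T\bar z}{x_i-\hat x_i^k}.
\end{aligned}
\end{equation}
Each $D_i^k$ is convex and nonnegative, and it vanishes at $\hat x_i^k$. For $k\ge0$ set
\begin{equation}\label{Psi}
\Psi_k:=\sum_{i=1}^N\Big\{\beta D_i^k(\bar x_i)+(\beta-\beta_i)\big[F_i(x_i^{k+1})+\tau_i\beta D_i^k(x_i^{k+1})\big]\Big\}\in[0,+\infty).
\end{equation}

\begin{lemma}\label{lem:breg}
For every $k\ge1$, \ $\ip{h^k}{u^k-\bar x}\ge F(\hat x^k)+\Psi_k-\Psi_{k-1}$.
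\end{lemma}
\begin{proof}
Fix $i$ and $y\in\dom p_i$. By \eqref{breg},
\begin{align*}
\ip{g_i^k+A_i^T\bar z}{\hat x_i^k-y}&=F_i(\hat x_i^k)-F_i(y)+D_i^k(y),\\
\ip{g_i^{k-1}+A_i^T\bar z}{\hat x_i^k-y}&=F_i(\hat x_i^k)-F_i(y)+D_i^{k-1}(y)-D_i^{k-1}(\hat x_i^k).
\end{align*}
Combine these with weights $1+\beta$ and $-\beta$, and drop the nonnegative terms $D_i^k(y)$ and $\beta D_i^{k-1}(\hat x_i^k)$. This gives
\begin{equation}\label{three}
\ip{h_i^k}{\hat x_i^k-y}\ge F_i(\hat x_i^k)-F_i(y)+\beta\big[D_i^k(y)-D_i^{k-1}(y)\big].
\end{equation}
With $y=\bar x_i$ we obtain
\begin{equation}\label{b1}
\ip{h_i^k}{\hat x_i^k-\bar x_i}\ge F_i(\hat x_i^k)+\beta\big[D_i^k(\bar x_i)-D_i^{k-1}(\bar x_i)\big].
\end{equation}
Next, $x_i^{k+1}=(1-\tau_i)x_i^k+\tau_i\hat x_i^k$, so convexity yields
\begin{equation}\label{cvx}
F_i(x_i^{k+1})\le(1-\tau_i)F_i(x_i^k)+\tau_iF_i(\hat x_i^k),\qquad D_i^k(x_i^{k+1})\le D_i^k(x_i^k).
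\end{equation}
Take $y=x_i^k$ in \eqref{three}, multiply by $\tau_i$ and apply \eqref{cvx}. Then
\begin{equation}\label{b2}
\ip{h_i^k}{d_i^k}\ge F_i(x_i^{k+1})-F_i(x_i^k)+\tau_i\beta\big[D_i^k(x_i^{k+1})-D_i^{k-1}(x_i^k)\big].
\end{equation}
In view of \eqref{uhat}, it remains to add $\beta-\beta_i\ge0$ times \eqref{b2} to \eqref{b1} and to sum over $i$.
\end{proof}

Lemmas \ref{lem:quad} and \ref{lem:breg} together give the inequality on which our analysis is based.

\begin{proposition}\label{prop:key}
Let $\Phi_k:=V_k+2\Psi_k$. Then, for every $k\ge1$,
\begin{equation}\label{key}
\Phi_{k-1}-\Phi_k\ \ge\ 2F(\hat x^k)+T_k .
\end{equation}
\end{proposition}

\begin{remark}
If all $\tau_i$ are equal, then $u^k=\hat x^k$, and \eqref{rec} says that $\hat x^k$ minimizes
\[
\mathcal L_\sigma(x;v^{k-1})+\frac12\|x-\hat x^{k-1}\|^2_{H-\sigma A^TA}+\beta\sum_iD_i^{k-1}(x_i).
\]
This is the reformulation described in the introduction. For the scheme \eqref{scheme}, the matrix $H-\sigma A^TA$ can be indefinite once $q\tau>1$.
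\end{remark}

\section{Convergence analysis}\label{sec:conv}

We first prove convergence under a matrix inequality. We then reduce that inequality to a condition on the step-lengths and show that the condition is necessary.

\subsection{The global convergence}

Write $P:=\Diag(P_1,\dots,P_N)$.

\begin{theorem}\label{thm:conv}
Let Assumptions \ref{A1} and \ref{A2} hold. Suppose that $\tau_i\in(0,1]$ for all $i$, that $\delta_j\in(0,2]$ for all $j$, and that
\begin{equation}\label{cond}
\frac\sigma4A^T(2I+\Lambda)A\preceq(1-\varepsilon)H\qquad\text{for some }\varepsilon\in(0,1).
\end{equation}
Then the iterates of Algorithm SL-DQA have the following properties.
\begin{itemize}
\item[$(a)$] $Ax^k\to b$ and $p(x^k)\to\bar p$. In particular, every cluster point of $\{x^k\}$ solves \eqref{P}.
\item[$(b)$] If $P\succ0$, then $\{(x^k,z^k)\}$ converges to a KKT point.
\item[$(c)$] In general, $\{Px^k\}$ converges, and $\{z^k\}$ converges to a solution of \eqref{D}.
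\end{itemize}
\end{theorem}

\begin{proof}
Since $0\prec\Lambda\preceq2I$, condition \eqref{cond} gives
\begin{equation}\label{order}
G\succeq M\succeq\varepsilon H\succeq0,\qquad\sigma A^TA\preceq2H .
\end{equation}
Hence $\Phi_k\ge V_k\ge0$ and $T_k\ge0$. By \eqref{key}, $\{\Phi_k\}$ is nonincreasing and
\begin{equation}\label{sum}
\sum_{k\ge1}\big(2F(\hat x^k)+T_k\big)\le\Phi_0 .
\end{equation}
With $\theta:=\beta/(1+\beta)\in[0,1)$, the definitions \eqref{ext} can be rewritten as
\begin{equation}\label{avg}
\begin{aligned}
x^{k+1}&=\theta x^k+(1-\theta)u^k,&\qquad z^{k+1}&=\theta z^k+(1-\theta)v^k,\\
d^{k+1}&=\theta d^k+(1-\theta)(u^{k+1}-u^k),& r^{k+1}&=\theta r^k+(1-\theta)s^k .
\end{aligned}
\end{equation}
Squared seminorms are convex, so Lemma \ref{seq}(a) applies to each of these relations.

\medskip
\noindent{\bf Proof of Part (a).}
Since $V_k\le\Phi_0$, the sequences $\{\|u^k-\bar x\|_H\}$ and $\{v^k\}$ are bounded. By \eqref{order} and \eqref{sum}, $\{\|u^k-u^{k-1}\|_H^2\}$ is summable. It follows from \eqref{avg} that $\{\|x^k-\bar x\|_H\}$ and $\{z^k\}$ are bounded and that
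\begin{equation}\label{dsum}
\sum_k\|d^k\|_H^2<\infty .
\end{equation}
In particular, $r^{k+1}-r^k=Ad^k\to0$ by \eqref{order}. For every integer $l\ge1$,
\[
r^{k+1}+\dots+r^{k+l}=(\sigma\Lambda)^{-1}(z^{k+l}-z^k),
\]
and the norm of the right-hand side is at most a constant $C$ independent of $k$ and $l$. For fixed $l$, the left-hand side differs from $l\,r^k$ by a term that tends to zero as $k\to\infty$. Therefore $\limsup_k\|r^k\|\le C/l$ for all $l$, and so $r^k\to0$.

By \eqref{sum}, $F_i(\hat x_i^k)\to0$ for each $i$. The first inequality in \eqref{cvx} and Lemma \ref{seq}(a) then give $F_i(x_i^k)\to0$. By \eqref{F}, $p(x^k)-\bar p=F(x^k)-\ip{\bar z}{r^k}\to0$. The statement on cluster points follows from the lower semicontinuity of $p$.

\medskip
\noindent{\bf Proof of Part (b).}
Now $H\succ0$. Hence $\{(x^k,z^k)\}$ is bounded, and the differences $d^k$, $\hat x^k-x^k$, $u^k-x^k$ and $v^k-z^k$ tend to zero. Let $(x^k,z^k)\to(x^\infty,z^\infty)$ along a subsequence $\mathcal K$. By \eqref{opt}, $g^k\to-A^Tz^\infty$ along $\mathcal K$. Since $\partial p$ has a closed graph and $r^k\to0$, the pair $(x^\infty,z^\infty)$ is a KKT point.

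We may therefore take $(\bar x,\bar z)=(x^\infty,z^\infty)$ in everything above. Then $V_k\to0$ along $\mathcal K$. The proof of Part (a) shows that $F_i(\hat x_i^k)\to0$ and $F_i(x_i^{k+1})\to0$. By the second expression in \eqref{breg}, both $D_i^k(\bar x_i)$ and $D_i^k(x_i^{k+1})$ tend to zero along $\mathcal K$. Thus $\Phi_k\to0$ along $\mathcal K$, and by monotonicity along the whole sequence. Consequently $(u^k,v^k)\to(x^\infty,z^\infty)$, and \eqref{avg} gives $(x^k,z^k)\to(x^\infty,z^\infty)$.

\medskip
\noindent{\bf Proof of Part (c).}
Let $\Pi=\Diag(\Pi_1,\dots,\Pi_N)$ be the orthogonal projector onto $\ran P=\ran H$. By \eqref{order}, $A=A\Pi$. Hence $-A^T\bar z$ and all $g^k$ lie in $\ran P$. On the Euclidean space $\ran P_i$ define
\[
\tilde p_i(w):=\sup\{\ip gw-p_i^*(g)\mid g\in\ran P_i\}.
\]
The restriction of $p_i^*$ to $\ran P_i$ is closed and convex, and it is finite at $g_i^0$. So $\tilde p_i$ is closed, proper and convex, and its conjugate is that restriction. Moreover, $\tilde p_i(\Pi_ix_i)\le p_i(x_i)$ for all $x_i$. If $g\in\partial p_i(x_i)\cap\ran P_i$, then the supremum at $w=\Pi_ix_i$ is attained at $g$, so that $g\in\partial\tilde p_i(\Pi_ix_i)$.

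It follows that $(\Pi\bar x,\bar z)$ is a KKT point of
\[
\min\Big\{\sum_i\tilde p_i(w_i)\ \Big|\ Aw=b,\ w\in\ran P\Big\},
\]
and that $\{(\Pi x^k,z^k)\}$ is generated by Algorithm SL-DQA for this problem. On $\ran P$ the matrix $P$ is positive definite and \eqref{cond} still holds. By Part (b), $\{(\Pi x^k,z^k)\}$ converges to a KKT point of the reduced problem. Its dual is again \eqref{D}, because $A^Tz\in\ran P$ for every $z$. This proves Part (c).
\end{proof}

\begin{remark}
If $\tau_i=1$ for all $i$, then $\Psi_k=0$. With $\Lambda=\delta I$ and $\delta<2$, Theorem \ref{thm:conv} then reduces to the result of \cite{HMY}. What is new is that the same condition \eqref{cond} suffices for arbitrary damping factors.
\end{remark}

\subsection{Choices of step-lengths}

We now take $S_i=0$ for all $i$. In this case Theorem \ref{thm:conv}(c) gives the convergence of each $\{A_ix_i^k\}$, and Part (b) applies when each $A_i$ has full column rank.

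\begin{theorem}\label{thm:exact}
Fix a pattern $(\N_1,\dots,\N_m)$, a penalty $\sigma>0$ and positive step-lengths $\tau_i$ and $\delta_j$. Let $S_i=0$ for all $i$, and consider the condition
\begin{equation}\label{local}
(2+\delta_j)\sum_{i\in\N_j}\tau_i<4,\qquad j=1,\dots,m .
\end{equation}
\begin{itemize}
\item[$(a)$] If \eqref{local} holds, all $\tau_i\le1$ and all $\delta_j\le2$, then the conclusions of Theorem \ref{thm:conv} hold for every problem with this pattern that satisfies Assumptions \ref{A1} and \ref{A2}, from every starting point.
\item[$(b)$] If \eqref{local} fails, then there are such a problem and a starting point for which $Ax^k\not\to b$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $t_j:=\sum_{i\in\N_j}\tau_i$.

(a) By the Cauchy--Schwarz inequality, $(Ax)_j^2\le t_j\sum_i\tau_i^{-1}(A_ix_i)_j^2$. Therefore
\[
\frac\sigma4\|Ax\|^2_{2I+\Lambda}\le\Big(\max_j\frac{(2+\delta_j)t_j}4\Big)\sum_i\frac\sigma{\tau_i}\|A_ix_i\|^2=\Big(\max_j\frac{(2+\delta_j)t_j}4\Big)\|x\|_H^2 ,
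\]
and \eqref{cond} holds.

(b) Take $p=0$ and $b=0$. Give block $i$ one scalar variable $x_{ij}$ for each $j$ with $i\in\N_j$, and let constraint $j$ be $\sum_{i\in\N_j}x_{ij}=0$. Both assumptions hold, and Step 1 gives $\hat x_{ij}^k=x_{ij}^k-r_j^k-z_j^k/\sigma$. Choose $j$ with $(2+\delta_j)t_j\ge4$ and drop the index $j$. Then
\[
\begin{pmatrix}r^{k+1}\\z^{k+1}/\sigma\end{pmatrix}
=\begin{pmatrix}1-t&-t\\\delta(1-t)&1-\delta t\end{pmatrix}
\begin{pmatrix}r^k\\z^k/\sigma\end{pmatrix}.
\]
The characteristic polynomial is $\lambda^2-(2-t-\delta t)\lambda+1-t$. Its value at $\lambda=-1$ is $4-(2+\delta)t\le0$, so it has a real root $\lambda\le-1$. Since $t>0$, a corresponding eigenvector has a nonzero first entry. Starting from this eigenvector gives $|r^k|\ge|r^0|>0$ for all $k$.
\end{proof}

For common step-lengths, \eqref{local} becomes \eqref{main}. If $q\ge2$, then \eqref{main} implies $\tau<1$. Theorem \ref{thm:exact} therefore contains the characterization announced in the introduction.

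\begin{example}[ADAL]
For $\delta=\tau$ and $q\ge2$, the exact range is $0<\tau<\sqrt{1+4/q}-1$. The upper limit is about $0.732$ for $q=2$ and $0.183$ for $q=10$, where \cite{CDZ} gives $0.5$ and $0.1$.
\end{example}

\begin{example}[Truncated DQA]
For $\delta=1$ and $q\ge2$, the exact range is $0<\tau<4/(3q)$. It contains the value $\tau=1/(2(q-1))$ used in the rate analysis of \cite{Rus}. For $q\ge4$ it contains the whole interval $(0,1/(q-1))$. With these damping factors, the inner loop of DQA can be cut to one pass without any other change.
\end{example}

\begin{example}[A decentralized rule]
Let $\delta_j=\delta\in(0,2]$, and let $q_i$ be the largest number of blocks in a constraint that involves block $i$. Any choice of $\tau_i\in(0,1]$ with $(2+\delta)q_i\tau_i<4$ satisfies \eqref{local}. Thus a dense constraint forces small steps only on the blocks that appear in it.
\end{example}

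\section{The analysis of iteration-complexity}\label{sec:rate}

The inequality \eqref{key} also gives complexity bounds in the enlarged range of step-lengths.

\subsection{The non-ergodic iteration-complexity}

We measure the accuracy of $(\hat x^k,z^k)$ by
\[
R_k:=\operatorname{dist}^2\big(0,\partial p(\hat x^k)+A^Tz^k\big)+\|A\hat x^k-b\|^2+|p(\hat x^k)-\bar p|^2 .
\]

\begin{theorem}
Under the hypotheses of Theorem \ref{thm:conv}, suppose that $\delta_j<2$ for all $j$. Then $\sum_kR_k<\infty$ and $\min_{1\le k\le K}R_k=o(1/K)$.
\end{theorem}
\begin{proof}
By \eqref{order} and \eqref{sum}, both $\{\|s^k+s^{k-1}\|^2\}$ and $\{\|s^k-s^{k-1}\|^2\}$ are summable. Hence so is $\{\|s^k\|^2\}$, and by \eqref{avg} so is $\{\|r^k\|^2\}$. From \eqref{opt}, \eqref{order} and \eqref{F} we have
\begin{align*}
\operatorname{dist}\big(0,\partial p(\hat x^k)+A^Tz^k\big)&\le\|H\|^{1/2}\|d^k\|_H+\sigma\|A\|\,\|r^k\|,\\
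\|A\hat x^k-b\|&\le\|r^k\|+(1+\beta)\sqrt{2/\sigma}\,\|d^k\|_H,\\
|p(\hat x^k)-\bar p|&\le F(\hat x^k)+\|\bar z\|\,\|A\hat x^k-b\|.
\end{align*}
The right-hand sides are square summable by \eqref{sum} and \eqref{dsum}. Lemma \ref{seq}(b) finishes the proof.
\end{proof}

\subsection{The ergodic iteration-complexity}

Let $\tilde x^K:=\frac1K\sum_{k=1}^K\hat x^k$.

\begin{theorem}
Under the hypotheses of Theorem \ref{thm:conv}, both $\|A\tilde x^K-b\|$ and $|p(\tilde x^K)-\bar p|$ are $O(1/K)$. If $\tau_i=\tau$ for all $i$ and $\Lambda=\delta I$, then
\[
\|A\tilde x^K-b\|\le\frac2K\sqrt{\frac{\Phi_0}{\sigma\delta}},\qquad
|p(\tilde x^K)-\bar p|\le\frac1K\bigg(\frac{\Phi_0}2+2\|\bar z\|\sqrt{\frac{\Phi_0}{\sigma\delta}}\bigg).
\]
\end{theorem}
\begin{proof}
By convexity and \eqref{sum}, $0\le F(\tilde x^K)\le\Phi_0/(2K)$. In view of \eqref{F}, it suffices to bound the residual. Summing $\hat x_i^k=x_i^{k+1}+\beta_id_i^k$ over $k$ gives
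\[
K(A\tilde x^K-b)=(\sigma\Lambda)^{-1}(z^{K+1}-z^1)+\sum_i\beta_iA_i(x_i^{K+1}-x_i^1).
\]
The right-hand side is bounded by Theorem \ref{thm:conv}(c) and the relation $A_i=A_i\Pi_i$. For common step-lengths we have $u^k=\hat x^k$, so \eqref{rec} gives $K(A\tilde x^K-b)=(v^K-v^0)/(\sigma\delta)$. It remains to use $\|v^k-\bar z\|^2\le\sigma\delta\,\Phi_0$.
\end{proof}

\section{Non-convergent examples}\label{sec:ex}

We return to the scheme \eqref{scheme} and construct rotating orbits. Cycles on the roots of unity were used in a similar way for the heavy-ball method by Goujaud, Taylor and Dieuleveut \cite{GTD}.

Identify $\R^2$ with $\mathbb C$, and take $N=q$, $A_i=I_2$ and $b=0$, so that the degree is $q$. Let $\tau\in(0,1]$, and let $\zeta$ be a nonreal number with $|\zeta|=1$. Put
\[
t:=q\tau,\qquad c:=1-\re\zeta,\qquad\xi:=\frac\tau{\zeta-1+\tau},\qquad\kappa:=|\zeta-1+\tau|^2 .
\]
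The sequences
\begin{equation}\label{orbit}
\hat x_i^k=\zeta^k,\qquad x_i^k=\xi\zeta^k,\qquad z^k=\sigma\delta q\,\xi\,\frac{\zeta^{k+1}}{\zeta-1}
\end{equation}
satisfy the last two lines of \eqref{scheme}, and $\|r^k\|=q|\xi|>0$ for all $k$. Moreover,
\begin{equation}\label{gamma}
x_i^k-r^k-z^k/\sigma-\hat x_i^k=\gamma\zeta^k,\qquad
\gamma:=-\frac{(\zeta-1)+t+t\delta\zeta/(\zeta-1)}{\zeta-1+\tau}.
\end{equation}
Hence \eqref{orbit} is an orbit of \eqref{scheme} exactly when $\sigma\gamma\zeta^k\in\partial p_i(\zeta^k)$ for all $i$ and $k$.

\subsection{The case where $\delta$ is larger than two}

\begin{theorem}\label{thm:cycle}
Let $\delta>2$, $q\ge16\delta/(\delta-2)^2$ and $\sigma>0$. For every $\tau>0$ there is a problem of degree $q$, satisfying Assumptions \ref{A1} and \ref{A2}, on which \eqref{scheme} has $Ax^k\not\to b$ from some starting point. If $q\tau(2+\delta)<4$, this can be a linear feasibility problem on which the failure occurs for a nonempty open set of starting points.
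\end{theorem}

\begin{proof}
By Theorem \ref{thm:exact}(b) we may assume that $q\tau(2+\delta)<4$. Put $\eta:=\delta-2$ and $\ell:=2\delta\tau/\eta$. The hypotheses give $\tau<\eta^2/(4\delta(2+\delta))$, so that
\[
\tau<\frac14,\qquad\tau<\ell<\frac12,\qquad2\ell\le\frac{\eta t}4 .
\]
The numbers $c_n:=1-\cos(2\pi/n)=2\sin^2(\pi/n)$, $n\ge3$, decrease from $3/2$ to $0$ and satisfy $c_n/c_{n+1}\le(1+1/n)^2<2$. Hence $\ell\le c_n<2\ell$ for some $n\ge3$. Take $\zeta=e^{2\pi\mathrm i/n}$. Then $c=c_n$ satisfies
\begin{equation}\label{cbd}
c>\tau,\qquad\frac{\delta\tau}c\le\frac\eta2,\qquad\frac{2c}t\le\frac\eta2 .
\end{equation}

Let every $p_i$ be the indicator function of the regular polygon $C:=\operatorname{conv}\{1,\zeta,\dots,\zeta^{n-1}\}$. Then $(0,0)$ is a KKT point, and $\hat x_i^k$ is the projection of $x_i^k-r^k-z^k/\sigma$ onto $C$. The point $\xi=\tau\sum_{l\ge0}(1-\tau)^l\zeta^{-l-1}$ lies in the interior of $C$. We claim that $\gamma$ lies in the interior of the normal cone of $C$ at the vertex $1$, that is,
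\begin{equation}\label{normal}
\re\big(\gamma(\zeta-1)\big)<0,\qquad\re\big(\gamma(\bar\zeta-1)\big)<0 .
\end{equation}
Since $(\zeta-1)^2=-2c\zeta$ and $\bar\zeta-1=-\bar\zeta(\zeta-1)$, the definition of $\gamma$ gives
\begin{align*}
-\kappa\gamma(\zeta-1)&=\big[(t\delta-2c)\zeta+t(\zeta-1)\big](\bar\zeta-1+\tau),\\
\kappa\gamma(\bar\zeta-1)&=\big[(t\delta-2c)+t(1-\bar\zeta)\big](\bar\zeta-1+\tau).
\end{align*}
Taking real parts, we find
\begin{align}
-\kappa\re\big(\gamma(\zeta-1)\big)&=(t\delta-2c)\big(\tau+(1-\tau)c\big)+t(2-\tau)c,\label{n1}\\
\frac\kappa{tc}\re\big(\gamma(\bar\zeta-1)\big)&=2-2c+\tau-\Big(\delta-\frac{2c}t\Big)\Big(1-\frac\tau c\Big).\label{n2}
\end{align}
By \eqref{cbd}, $t\delta>2c$, so \eqref{n1} is positive. Again by \eqref{cbd}, the product in \eqref{n2} is at least $\delta-2c/t-\delta\tau/c\ge2$, so \eqref{n2} is at most $\tau-2c<0$. This proves \eqref{normal}. By the rotational symmetry of $C$, \eqref{orbit} is an orbit of period $n$.

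Finally, perturb $x_i^0$ by $e_i$ and $z^0$ by $e_0$. As long as the projections remain equal to $\zeta^k$, the perturbations of $x_i^k$ and $z^k$ are
\[
(1-\tau)^ke_i\qquad\text{and}\qquad e_0+\sigma\delta\sum_{l=1}^k(1-\tau)^l\sum_{i=1}^qe_i ,
\]
respectively. They are bounded by a constant multiple of $\max_{0\le i\le q}|e_i|$, uniformly in $k$. The inequalities \eqref{normal} are strict. By induction, for all sufficiently small perturbations the projections equal $\zeta^k$ for every $k$. Then $\|r^k\|\to q|\xi|>0$.
\end{proof}

\subsection{The case of general monotone operators}

The scheme \eqref{scheme} still makes sense if each $\partial p_i$ is replaced by a maximal monotone operator $B_i$. Its first line then becomes
\[
0\in B_i(\hat x_i^k)+A_i^T(z^k+\sigma r^k)+\sigma A_i^TA_i(\hat x_i^k-x_i^k).
\]

\begin{proposition}\label{prop:mono}
Let $q\ge1$, $\sigma>0$, $\tau\in(0,1]$ and $\delta>2\tau/(2-\tau)$. There are strongly monotone linear operators $B_1,\dots,B_q$ on $\R^2$ for which this scheme, with $A_i=I_2$ and $b=0$, has an orbit with $r^k\not\to0$.
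\end{proposition}
\begin{proof}
Since $\re\big(\zeta/(\zeta-1)\big)=1/2$, it follows from \eqref{gamma} that
\[
\kappa\re\gamma=t\big[\delta(1-\tau/2)-\tau\big]-(2-\tau-t)c .
\]
The bracket is positive, so $\re\gamma>0$ when $\zeta$ is close enough to $1$. Let each $B_i$ be multiplication by $\sigma\gamma$. This operator is strongly monotone, and \eqref{orbit} is an orbit by \eqref{gamma}.
\end{proof}

If $q\ge2$ and $q\tau<2$, then $2\tau/(2-\tau)<2/(q-1)$. So an argument that uses only the monotonicity of the $\partial p_i$ must keep the multiplier step of order $1/q$, as ADAL does. It is the use of function values in Lemma \ref{lem:breg} that gives the whole interval $\delta\in(0,2]$.

\end{document}
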